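\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\K}{\mathcal K_s}
\newcommand{\Kb}{\overline{\mathcal K}_s}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\Rs}{\mathcal R_s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sft}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title[Incompressible limit with independent drifts]{Incompressible limit for a multi-species Brinkman model with independent drifts}
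\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the incompressible limit for a Brinkman model of tissue growth in which each of $N$ species has its own drift. Earlier results require all species to share one velocity field. We work in any dimension $d$, with viscosity $\nu$ and growth rates $g_i-\alpha_ip$, under the condition $\alpha_i\nu>2d-3$, which is void for $d=1$. No smallness, ordering or segregation is assumed. Along a subsequence, every density converges strongly and uniformly in time, the pressure converges to a measure carried by the saturated set, and the limits solve the hard-congestion system. In contrast with the case of a common drift, the limit pressure can be unbounded and colliding species can mix instantly. The pressure is controlled only in $L^1$, which puts the limit velocity outside the DiPerna--Lions theory. We replace that theory by a Hardy-type inequality for the velocity field of a point source. The resulting compactness estimate also holds for unequal mobilities and viscosities.
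\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous tissue whose species do not move with the same velocity. Their densities $n_1,\dots,n_N\ge0$ satisfy, on $(0,T)\times\Rd$,
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_tn_i+\nabla\cdot\big(n_i(b_i-\mu_i\nabla W_i)\big)&=n_i(g_i-\alpha_ip),\\
-\nu_i\Delta W_i+W_i&=p,\qquad p=n^k,\quad n=\textstyle\sum_in_i .
\end{aligned}
\end{equation}
Here $b_i(t,x)$ is a given drift, for instance $b_i=-\nabla V_i$, and $g_i(t,x)$ is the growth rate at zero pressure. The constants $\mu_i,\nu_i,\alpha_i$ are positive. We study the stiff limit $k\to\infty$, in which the pressure law should turn into the constraints $n\le1$ and $p(1-n)=0$.

\medskip
\textbf{Historical background.}
For growth models with Darcy's law the stiff limit was established by Perthame, Quir\'os and V\'azquez \cite{PQV}. For Brinkman's law and one species it is due to Perthame and Vauchelet \cite{PV}; see also \cite{KT}. Two species were treated in \cite{DS,DPSV}. Recently D\k{e}biec, Neumann and Schmidtchen \cite{DNS} added a common drift, allowed unbounded data, and showed that the limit pressure is bounded. All these works use a single velocity field. For tissues with different viscosities the limit was derived formally in \cite{DHRT}.

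Independent drifts are a well-known obstacle under Darcy's law too, already at fixed $k$. Existence was proved in one dimension in \cite{KM,MP,ES,Skr}. It was extended to all dimensions by Makida and Murakawa \cite{MM}, by an argument that avoids strong compactness of the individual densities. Hard congestion was treated with an added linear diffusion in \cite{Lab}, and for ordered, segregated one-dimensional states in \cite{KM}. Mixing and non-uniqueness were found in \cite{EP,CJSY}.

\medskip
\textbf{Independent drifts in the Brinkman system.}
Let $\mu_i=1$ and $\nu_i=\nu$. Summing the equations in a region where $n=1$ gives, formally,
\[
\Big(1+\nu\sum_i\alpha_in_i\Big)p=W+\nu\sum_in_ig_i-\nu\,\nabla\cdot\sum_in_ib_i .
\]
If the drifts agree, the last term is given. Otherwise the pressure contains a derivative of the composition, which may be discontinuous. The transport equation for $p$ used in \cite{PV,DPSV,DNS} no longer closes, and only an $L^1$-bound on $p$ is available. In the limit, the velocity gradient is therefore a singular integral of a measure. This case is covered neither by \cite{DL} nor by \cite{BC}. Moreover, there is no common flow along which to transport the weights of \cite{BJ,DNS}.

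\subsection{Our contributions}
We construct solutions of \eqref{eq:sys}, prove that they are compact uniformly in $k$, and pass to the limit. To our knowledge, this is the first rigorous incompressible limit for a Brinkman system with more than one velocity.

\subsubsection{Existence result}

\begin{assumption}\label{as:coef}
The functions $b_i$, $\nabla\cdot b_i$ and $g_i$ are bounded, and
\[
\Lambda(t):=1+\sum_i\big\|\big(\nabla b_i,\nabla(\nabla\cdot b_i),\nabla g_i\big)(t)\big\|_{L^\infty(\Rd)}\in L^1(0,T).
\]
\end{assumption}

A \emph{weak solution} of \eqref{eq:sys} is a distributional solution with $0\le n_i\in C([0,T];L^1(\Rd))\cap L^\infty((0,T)\times\Rd)$ and $W_i=K_i\star p$. Here $K_i$ is the fundamental solution of $1-\nu_i\Delta$, and $\star$ is convolution in space.

\begin{theorem}\label{thm:exist}
Under Assumption \ref{as:coef}, System \eqref{eq:sys} has a weak solution for every $k\ge1$ and all nonnegative data in $L^1\cap L^\infty(\Rd)$.
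\end{theorem}

\subsubsection{Compactness of the densities}

\begin{assumption}\label{as:stiff}
The data $n_{i,k}^\ini\ge0$ are bounded in $L^\infty(\Rd)$, have bounded first moments, and converge in $L^1(\Rd)$ to limits with $\sum_in_{i,\infty}^\ini\le1$. Moreover,
\begin{equation}\label{eq:thr}
\alpha_i\nu_i>(2d-3)\mu_i,\qquad i=1,\dots,N.
\end{equation}
\end{assumption}

Nothing is required of the initial pressures. Condition \eqref{eq:thr} involves neither the drifts, nor the data, nor $N$, and it always holds for $d=1$. From now on both assumptions are in force, and $(n_{i,k})_i$ is any weak solution with exponent $k$ and these data.

Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. With $\omega_d=|\mathbb S^{d-1}|$ and $0<s\le\frac12$, set
\[
I_s(z)=\omega_d^{-1}|z|^{s-d},\qquad \K=\chi I_s,\qquad \Kb=\K/\|\K\|_1 .
\]
Then $1\le s\|\K\|_1\le2^s$, and $\Kb$ is an approximate identity as $s\to0$.

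\begin{theorem}\label{thm:comp}
There is a function $\varpi$, with $\varpi(s)\to0$ as $s\to0$, such that for all $i$ and $k$
\begin{equation}\label{eq:osc}
\sup_{t\le T}\|n_{i,k}-\Kb\star n_{i,k}\|_{L^1(\Rd)}+\int_0^T\!\!\int_\Rd p_k\,|n_{i,k}-\Kb\star n_{i,k}|\le\varpi(s).
\end{equation}
The set $\{n_{i,k}(t):k\ge1,\ t\in[0,T]\}$ is relatively compact in $L^q(\Rd)$ for $1\le q<\infty$.
\end{theorem}

The proof propagates the $L^2$-oscillation of each $\sqrt{n_i}$, in the spirit of \cite{BBJ,BJ,Leg} but without weights. This quantity is unchanged when one species is translated relative to another. Its time derivative is affine in $p$, so it suffices to understand a single point source. For $d\ge2$, such a source creates oscillation at a rate at most $(d-\frac32+O(s))\mu_i/\nu_i$ times the oscillation around it. Cell death removes $\alpha_i/2$ times the same quantity. The remaining singular term has a sign after summation over the species, by the monotonicity argument of Lions \cite{Lio}. We keep the dissipation, as is done for a different functional in \cite{DNS}, and it yields the second term in \eqref{eq:osc}.

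\subsubsection{Passage to the stiff limit}
Let $\pi$ be a finite nonnegative measure in space-time, and let $f$ be continuous in time with values in every $L^q(\Rd)$, $q<\infty$. We say that $f$ has the \emph{trace} $f^*$ on $\pi$ if the continuous functions $\Kb\star f$ converge to $f^*$ in $L^1(\pi)$ as $s\to0$. On the absolutely continuous part of $\pi$ one has $f^*=f$. Disintegrating $\pi=\pi_t\,m(\mathrm dt)$, we define $K_i\star\pi=(K_i\star\pi_t)\dd x\,m(\mathrm dt)$. The products of $f$ with this measure and with its spatial gradient are well defined.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu_i=1$ and $\nu_i=\nu$ for all $i$. Along a subsequence,
\[
n_{i,k}\to n_{i,\infty}\quad\text{in }C([0,T];L^q(\Rd)),\ 1\le q<\infty,\qquad p_k\rightharpoonup p_\infty\quad\text{narrowly},
\]
where $p_\infty\ge0$ is a finite measure that charges no time slice. Each $n_{i,\infty}$ attains its initial datum and has a trace $n_i^*$ on $p_\infty$. With $n_\infty=\sum_in_{i,\infty}$ and $n^*=\sum_in_i^*$, there holds
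\begin{equation}\label{eq:lim}
\begin{gathered}
\partial_tn_{i,\infty}+\nabla\cdot\big(n_{i,\infty}(b_i-\nabla W_\infty)\big)=n_{i,\infty}g_i-\alpha_in_i^*p_\infty,\\
-\nu\Delta W_\infty+W_\infty=p_\infty,\qquad 0\le n_\infty\le1,\qquad(1-n^*)\,p_\infty=0 .
\end{gathered}
\end{equation}
Let $\bar b=b_1+\sum_in_{i,\infty}(b_i-b_1)$. On every open set on which $\nabla\cdot\bar b\in L^1_{\rm loc}$, we have the complementarity relation
\begin{equation}\label{eq:compl}
\Big(1+\nu\sum_i\alpha_in_i^*\Big)p_\infty=\one_{\{n_\infty=1\}}\Big(W_\infty+\nu\sum_in_{i,\infty}g_i-\nu\nabla\cdot\bar b\Big).
\end{equation}
\end{theorem}

For a common drift, \eqref{eq:compl} holds everywhere and implies the relation of \cite{DNS}.

\subsubsection{Regularity and mixing}
Write $[f]^2=\iint_{|x-y|<1}|x-y|^{-d}|f(x)-f(y)|^2\dd x\dd y$.

\begin{theorem}\label{thm:qual}
In the setting of Theorem \ref{thm:main}, let $d\ge2$.
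\begin{enumerate}
\item[(i)] Suppose that $[(n_{i,k}^\ini)^{1/2}]$ is bounded in $i$ and $k$, as it is for data bounded in $BV$. Then $[n_{i,\infty}(t)^{1/2}]$ is bounded on $[0,T]$. For $p_\infty$-a.e.\ $(t,x)$, the point $x$ is a Lebesgue point of $n_{i,\infty}(t)$, with value $n_i^*(t,x)$.
\item[(ii)] Let $N=2$ and $b_1=-b_2=e$, a unit vector. Let $n^\ini_{1,\infty}$ and $n^\ini_{2,\infty}$ be the indicators of $B_1\cap\{x\cdot e<0\}$ and $B_1\cap\{x\cdot e>0\}$. Then, on every strip $(0,t_0)\times\Rd$, the pressure $p_\infty$ is not a bounded function, and $n_{1,\infty}n_{2,\infty}>0$ on a set of positive measure.
\end{enumerate}
\end{theorem}

Thus the smoothing effect found in \cite{DNS} fails for independent drifts.

Let us state what we do not prove. We do not know whether \eqref{eq:thr} is necessary, whether the limit is unique, or whether $p_\infty$ can have a singular part. The growth rates are affine because the pressure is only shown to converge weakly; see Remark \ref{rem:nonlin}. For unequal mobilities or viscosities we pass to the limit after a change of the time variable (Proposition \ref{prop:param}), but we do not exclude jumps at countably many times.

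\section{Compactness of the densities}\label{sec:comp}

We drop the index $k$, write $f^x=f(x)$, and set
\[
a_i=\mu_i/\nu_i,\quad \kappa_i=a_i+\alpha_i,\quad u_i=b_i-\mu_i\nabla W_i,\quad G_i=g_i-\alpha_ip,\quad P(t)=\|p(t)\|_1 .
\]
Then $\nabla\cdot u_i=a_i(p-W_i)+\nabla\cdot b_i$. The kernel $K_i$ is even, nonnegative and of unit mass. It lies in $W^{1,1}\cap W^{1,r}$, where we fix $r=2d/(2d-1)$, so that $r'=2d$. Constants $C$ are independent of $k$ and $s$.

\subsection{A priori estimates}
For fixed $k$, the field $u_i$ is bounded, lies in $L^1(0,T;W^{1,1}_{\rm loc})$, and has bounded divergence. By \cite{DL}, weak solutions are renormalised. Hence, for $q\ge\frac12$,
\begin{equation}\label{eq:ren}
\partial_tn_i^q+\nabla\cdot(n_i^qu_i)=\big(qG_i-(q-1)\nabla\cdot u_i\big)n_i^q .
\end{equation}

\begin{lemma}\label{lem:mono}
Let $\eta\ge0$ be even and of unit mass, and let $q\ge1$. Then
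\begin{align}
\int p\,(\eta\star n^q)&\le\int p\,n^q,\label{eq:mono}\\
\iint\eta(x-y)\,p^x|n^x-n^y|&\le2\int p\,(n-\eta\star n)+\frac2k\int p\,n.\label{eq:mono2}
\end{align}
\end{lemma}

\begin{proof}
The difference of the two sides of \eqref{eq:mono} is $\frac12\iint\eta(x-y)|p^x-p^y|\,|(n^x)^q-(n^y)^q|$. For \eqref{eq:mono2}, combine this identity for $q=1$ with $p^x\le|p^x-p^y|+\min(p^x,p^y)$ and with $w^k(v-w)\le v^{k+1}/k$ for $0\le w\le v$.
\end{proof}

\begin{lemma}[Uniform bounds]\label{lem:apriori}
For $1\le q<\infty$,
\[
\sup_{t\le T}\int(n^q+|x|n)+\int_0^T\!\!\int(1+|x|+n^q)\,p\le C_q .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\min_i\alpha_i$. From $\ddt\int n+\alpha\int np\le C\int n$ and $p\le n+np$ we bound the mass, $\iint np$ and $\int_0^TP$. For $q>1$, Eq.~\eqref{eq:ren} and $N^{1-q}n^q\le\sum_in_i^q\le n^q$ give
\[
\ddt\sum_i\int n_i^q+q\alpha N^{1-q}\int pn^q\le C_q\int n^q+C_q\sum_i\int p\,(K_i\star n^q).
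\]
By \eqref{eq:mono}, the last integral is at most $\|(K_i-M)_+\|_1\int pn^q+MP\int n^q$. We choose $M$ large, absorb the first part, and apply Gronwall's lemma. Finally, testing with truncations of $|x|$ gives
\[
\ddt\int|x|n+\alpha\int|x|np\le C\int(1+|x|)n+CP\|n\|_{2d},
\]
and the moment bounds follow.
\end{proof}

\subsection{The field of a point source}
Let $E(x)=x/(\omega_d|x|^d)$, so that $\nabla\cdot E=\delta_0$. The next inequality is the key estimate. Taking absolute values in its integrand would give a constant of order $1/s$ when $d\ge2$.

\begin{proposition}[Hardy-type inequality]\label{prop:hardy}
For small $s$ and real $\psi\in L^2(I_s\dd x)$, the form
\[
\mathcal J_s[\psi]=\frac12\iint\nabla I_s(x-y)\cdot(E^x-E^y)\,|\psi^x-\psi^y|^2\dd x\dd y
\]
satisfies
\[
-C\int I_s\psi^2\le\mathcal J_s[\psi]\le\big((d-2)_++Cs\big)\int I_s\psi^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 -- Reduction.} By scaling, $\int|\nabla I_s(x-y)||E^x-E^y|\dd y=C_sI_s(x)$ with $C_s<\infty$. So $\mathcal J_s$ is continuous on $L^2(I_s\dd x)$. We may therefore take $\psi$ to be a finite sum of terms $f(\rho)Y(x/\rho)$, where $\rho=|x|$, $f\in C_c^\infty(0,\infty)$, and the $Y$ are orthonormal real spherical harmonics. For $d=1$ these are the even and odd parts, of degrees $\ell=0,1$. Replacing $|z|$ by $(|z|^2+\eps^2)^{1/2}$ in $I_s$ and letting $\eps\to0$, we find $\int\nabla I_s(x-y)\cdot(E^x-E^y)\dd y=-I_s(x)$ and
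\begin{equation}\label{eq:J}
\mathcal J_s[\psi]+\int I_s\psi^2=-2\int\psi\,E\cdot\nabla(I_s\star\psi).
\end{equation}

\textbf{Step 2 -- Diagonalisation.} We use the Mellin transform, as for the Hardy--Rellich inequalities in \cite{Yaf}. Let $Y$ have degree $\ell$. The Fourier transform of homogeneous functions \cite[Ch.~IV, \S4]{SW} gives, for $-d<\operatorname{Re}\gamma<-s$,
\[
I_s\star(\rho^\gamma Y)=\lambda_\ell(\gamma)\rho^{\gamma+s}Y,\qquad
\lambda_\ell(\gamma)=A_s\frac{\Gamma(\frac{d+\ell+\gamma}2)\,\Gamma(\frac{\ell-\gamma-s}2)}{\Gamma(\frac{d+\ell+\gamma+s}2)\,\Gamma(\frac{\ell-\gamma}2)},\qquad
A_s=\frac{\Gamma(\frac s2)\Gamma(\frac d2)}{2\Gamma(\frac{d-s}2)}.
\]
Note that $sA_s=1+O(s)$. Since $E\cdot\nabla=\omega_d^{-1}\rho^{-d}\rho\partial_\rho$, different harmonics do not interact in \eqref{eq:J}. The operator $\rho\partial_\rho I_s\star$ has the Mellin multiplier $(\gamma+s)\lambda_\ell(\gamma)$. It is holomorphic for $-d<\operatorname{Re}\gamma<0$, with polynomial growth on closed substrips. We may thus move the contour to $\gamma=-\frac s2+\ii\tau$, $\tau\in\R$. By Plancherel's theorem, the right-hand side of \eqref{eq:J} is the form on $L^2(I_s\dd x)$ with symbol
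\[
m_\ell(\tau)=-2A_s\operatorname{Re}\Big[\big(\tfrac s2+\ii\tau\big)R(d+\ell)\overline{R(\ell)}\Big],\qquad
R(y)=\frac{\Gamma\big(\frac{y-s/2+\ii\tau}2\big)}{\Gamma\big(\frac{y+s/2+\ii\tau}2\big)} .
\]
It remains to show, for $\tau\ne0$, that
\begin{equation}\label{eq:symbol}
-C\le m_\ell(\tau)\le1+(d-2)_++Cs.
\end{equation}

\textbf{Step 3 -- The Gamma quotient.} Let $y\ge1$ and $\Psi=\Gamma'/\Gamma$. Then
\[
\log R(y)=-\frac12\int_{-s/2}^{s/2}\Psi\Big(\frac{y+v+\ii\tau}2\Big)\dd v .
\]
The partial fraction expansion of $\Psi$ gives $\operatorname{Re}\Psi(\xi+\ii\zeta)\ge\Psi(\xi)$ and $\operatorname{Im}\Psi(\xi+\ii\zeta)=\sum_{j\ge0}\zeta/((\xi+j)^2+\zeta^2)$ for $\xi>0$. Hence $|R(y)|\le1+Cs$, $|\arg R(y)|\le Cs$, and
\[
\tau\arg R(y)=-\int_{-s/2}^{s/2}\Phi(y+v)\dd v,\qquad\Phi(y)=\sum_{j\ge0}\frac{\tau^2}{(y+2j)^2+\tau^2}.
\]
The function $\Phi$ decreases on $(0,\infty)$, and we claim that
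\begin{equation}\label{eq:Phi}
\Phi(y)-\Phi(y+2)\le1\quad(y>0),\qquad\Phi(y)-\Phi(y+1)\le\tfrac12\quad(y\ge\tfrac32).
\end{equation}
The first difference telescopes. For the second, put $\varphi(\xi)=(y-\frac12)\xi+\log\cosh\frac\xi2$ and $w=e^{-\varphi}$. We sum the identities $\tau^2/(y^2+\tau^2)=\tau\int_0^\infty e^{-y\xi}\sin(\tau\xi)\dd\xi$ and integrate by parts three times:
\[
2\big(\Phi(y)-\Phi(y+1)\big)=\tau\int_0^\infty w\sin(\tau\xi)\dd\xi=1+\tau^{-2}\int_0^\infty w'''\,(1-\cos(\tau\xi))\dd\xi .
\]
Since $\varphi'\ge1$, $\varphi''\le\frac14$ and $\varphi'''\ge-\frac14$, we have $w'''=-(\varphi'^3-3\varphi'\varphi''+\varphi''')w\le0$. This proves \eqref{eq:Phi}.

\textbf{Step 4 -- The symbol.} For $\ell\ge1$, write $A_sR(d+\ell)\overline{R(\ell)}=Me^{\ii\vartheta}$ with $0<sM\le1+Cs$ and $|\vartheta|\le Cs$. By \eqref{eq:Phi},
\[
0\le\tau\vartheta=\int_{-s/2}^{s/2}\big(\Phi(\ell+v)-\Phi(d+\ell+v)\big)\dd v\le s\max(1,d/2).
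\]
For odd $d\ge3$ we have taken the step of length one last. Since $m_\ell=M(2\tau\sin\vartheta-s\cos\vartheta)$, we obtain \eqref{eq:symbol}.

For $\ell=0$, the functional equation of $\Gamma$ gives $(\frac s2+\ii\tau)\overline{R(0)}=-(\frac s2-\ii\tau)\overline{R(2)}$. Writing $A_sR(d)\overline{R(2)}=Me^{\ii\vartheta}$, with the same bounds on $M$ and $\vartheta$, we get
\[
m_0=M(2\tau\sin\vartheta+s\cos\vartheta),\qquad\tau\vartheta=\int_{-s/2}^{s/2}\big(\Phi(2+v)-\Phi(d+v)\big)\dd v\in\big[-s,\tfrac s2(d-2)_+\big].
\]
Again \eqref{eq:symbol} follows.
\end{proof}

We now transfer this inequality to Brinkman's law. For $f\in\mathcal X:=\bigcap_{2\le q<\infty}L^q(\Rd)$ define
\begin{gather*}
D_s[f](x;c)=\int\K(x-y)|f^y-c|^2\dd y,\qquad D_s[f](x)=D_s[f](x;f^x),\\
Q_s[f]=\frac12\int D_s[f],\qquad\Ls f=\|\K\|_1f-\K\star f,\\
B_s[u;f]=-\iint\nabla\K(x-y)\cdot(u^x-u^y)f^xf^y,\\
C_s[u;f]=\frac12\iint\nabla\K(x-y)\cdot(u^x-u^y)|f^x-f^y|^2 .
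\end{gather*}
Expanding the squares gives
\begin{gather}
2f\Ls f=D_s[f]+\Ls(f^2),\qquad 2(\K\star f^2-f\,\K\star f)=D_s[f]-\Ls(f^2),\label{eq:alg}\\
B_s[u;f]=C_s[u;f]+\langle\nabla\cdot u,\K\star f^2\rangle.\label{eq:BC}
\end{gather}
Since $|z||\nabla\K|\le C(\K+\one_{B_2})$, a Lipschitz field $b$ satisfies
\begin{equation}\label{eq:lip}
|C_s[b;f]|\le C\|\nabla b\|_\infty\big(Q_s[f]+\|f\|_2^2\big).
\end{equation}

Fix $i$ and let $K=K_i$ and $U=-\nu_i\nabla K$. Then $\nabla\cdot U=\delta_0-K$ and $u_i=a_iU\star p+b_i$. For large $q$ one has $\|U(\cdot+z)-U\|_{q'}\le C_q|z|^{1-d/q}$, and the same holds for $\chi E$. Taking $q>d/s$ shows that $B_s$ and $C_s$ converge absolutely for these fields, and hence for $u=U\star\pi+b$ with $\pi$ a finite measure.

Suppose that $f$ is continuous in time with values in $\mathcal X$ and solves $\partial_tf+\nabla\cdot(fu)=S$. Here $u$ is of the form just described, $S$ takes values in $L^2$ plus finite measures, and the corresponding norms are integrable in time. Then
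\begin{equation}\label{eq:evol}
\ddt\int f\,\K\star f=-B_s[u;f]+2\langle S,\K\star f\rangle .
\end{equation}
This is clear for the regularised kernels of Step 1 above. It passes to the limit by dominated convergence in $B_s$ and by uniform convergence of the convolutions with $f$. The same approximation justifies \eqref{eq:BC}.

\begin{proposition}\label{prop:point}
For $f\in\mathcal X$ and $z\in\Rd$, let
\[
\Rs[f](z)=B_s[U(\cdot-z);f]-\K\star f^2(z)+K\star(f\,\K\star f)(z).
\]
For small $s$ and every $c\in\R$, with $\mathcal E=Q_s[f]+\|f\|_{4d}^2+c^2$, we have
\[
-CD_s[f](z;c)-C\mathcal E\le\Rs[f](z)\le\big((d-2)_++Cs\big)D_s[f](z;c)+C\mathcal E .
\]
\end{proposition}

\begin{proof}
We may take $z=0$. Write $U=\chi E+v$ and $\zeta=\nabla\chi\cdot E\in C_c^\infty$.

\underline{The regular part.} The field $v\in L^r$ is curl-free and $\nabla\cdot v=-K-\zeta\in W^{1,r}$. Hence $v\in W^{2,r}$. In $B_s[v;f]$ we replace $v^x-v^y$ by $\nabla v(x)(x-y)$. The error is at most $\|\nabla^2v\|_r\|f\|_{4d}^2\int|\xi|^2|\nabla\K(\xi)|\dd\xi\le C\mathcal E$. Therefore
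\[
B_s[v;f]=\int(\nabla\cdot v)\,f\,\K\star f-\sum_{j,l}\int\partial_jv_l\,f\,T_{jl}\star f+O(\mathcal E),
\]
where, with $\hat\xi=\xi/|\xi|$,
\[
T_{jl}(\xi)=\xi_j\partial_l\K+\delta_{jl}\K=(\delta_{jl}-d\hat\xi_j\hat\xi_l)\K+s\hat\xi_j\hat\xi_l\K+\xi_jI_s\partial_l\chi .
\]
The last two kernels are bounded in $L^1$. The first has zero mean on spheres and is $O(|\xi|^{-d})$, with gradient $O(|\xi|^{-d-1})$, uniformly in $s$. By the Calder\'on--Zygmund theorem \cite[Ch.~II, \S3]{St}, $\|T_{jl}\star f\|_{4d}\le C\|f\|_{4d}$. So the sum is $O(\mathcal E)$. Applying \eqref{eq:BC} to $\chi E$, and then \eqref{eq:alg}, we obtain
\[
\Rs[f](0)=C_s[\chi E;f]+\frac12\int\big(\zeta D_s[f]-f^2\Ls\zeta\big)+O(\mathcal E)=C_s[\chi E;f]+O(\mathcal E),
\]
because $\Ls\zeta$ is uniformly bounded and supported in $B_4$.

\underline{The singular part.} Let $\psi=f-c$. We compare $C_s[\chi E;f]=C_s[\chi E;\psi]$ with $\mathcal J_s[\chi\psi]$. Their integrands agree when $|x|,|y|\le\frac12$, so by symmetry consider $|y|>\frac12$. Put $\psi_0=\psi\one_{B_4}$. If $|x-y|\le\frac14$, both integrands are bounded by
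\[
C\K(x-y)\big(|\psi^x-\psi^y|^2+|x-y|^2|\psi_0^y|^2\big).
\]
If $|x-y|>\frac14$, both are bounded by $C|x-y|^{-d-1/2}(1+|x|^{1-d})(|\psi_0^x|^2+|\psi_0^y|^2)$. Since $|x|^{1-d}\in L^r(B_4)$, it follows that
\[
\big|C_s[\chi E;f]-\mathcal J_s[\chi\psi]\big|\le CQ_s[f]+C\int_{B_4}|x|^{1-d}\psi^2\le C\mathcal E .
\]
Proposition \ref{prop:hardy} and $\int I_s\chi^2\psi^2\le D_s[f](0;c)$ finish the proof.
\end{proof}

\subsection{Propagation of compactness -- several dimensions}

\begin{proposition}\label{prop:est}
Let $d\ge2$ and $\phi_i=\sqrt{n_i}$. For small $s$,
\begin{equation}\label{eq:est}
\sum_i\Big(\sup_{t\le T}Q_s[\phi_i]+\int_0^T\!\!\int p\,D_s[\phi_i]\Big)\le C\Big(1+\sum_iQ_s[\phi_i(0)]\Big).
\end{equation}
\end{proposition}

\begin{proof}
We have $Q_s[\phi_i]=\|\K\|_1\int n_i-\int\phi_i\,\K\star\phi_i$. By \eqref{eq:ren} with $q=\frac12$ and \eqref{eq:evol},
\[
\ddt Q_s[\phi_i]=B_s[u_i;\phi_i]-\int(\nabla\cdot u_i)\,\phi_i\,\K\star\phi_i+\int G_i\,\phi_i\Ls\phi_i .
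\]
Insert $u_i=a_iU\star p+b_i$ and the definition of $\Rs$. The terms containing $W_i$ cancel. Using \eqref{eq:alg} and \eqref{eq:BC}, we arrive at
\begin{align*}
\ddt Q_s[\phi_i]={}&\int p\Big(a_i\Rs[\phi_i]+\frac{a_i-\alpha_i}2D_s[\phi_i]\Big)-\frac{\kappa_i}2\int p\,\Ls n_i\\
&+C_s[b_i;\phi_i]+\frac12\int(g_i+\nabla\cdot b_i)D_s[\phi_i]+\frac12\int n_i\,\Ls(g_i-\nabla\cdot b_i).
\end{align*}
The second line is at most $C\Lambda(1+Q_s[\phi_i])$, by \eqref{eq:lip} and $\int|z|\K\le C$. In the first line we use Proposition \ref{prop:point} with $c=\phi_i(z)$. The coefficient of $\int pD_s[\phi_i]$ becomes $\frac12((2d-3)a_i-\alpha_i)+Cs$. By \eqref{eq:thr}, it is at most $-\delta$ for some $\delta>0$ and all small $s$. With Lemma \ref{lem:apriori} we get
\[
\ddt Q_s[\phi_i]+\delta\int pD_s[\phi_i]+\frac{\kappa_i}2\int p\,\Ls n_i\le C(P+\Lambda)(1+Q_s[\phi_i])+C\int pn .
\]
Divide by $\kappa_i$ and sum over $i$. The third terms add up to $\frac12\int p\,\Ls n$, which is nonnegative by \eqref{eq:mono}. Gronwall's lemma concludes the proof.
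\end{proof}

The initial functions $\phi_i(0)$ converge in $L^2$ as $k\to\infty$. So the right-hand side of \eqref{eq:est} is $o(1/s)$, uniformly in $k$. Moreover,
\[
|n_i-\Kb\star n_i|^2\le2sD_s[\phi_i]\,(n+\Kb\star n).
\]
The Cauchy--Schwarz inequality, \eqref{eq:mono} and Lemma \ref{lem:apriori} now give \eqref{eq:osc} for $d\ge2$.

\subsection{Propagation of compactness -- one dimension}
For $d=1$ an exact entropy identity removes all conditions on the parameters. For $0<h\le1$, let $\rho_h(x)=h^{-1}e^{-x/h}\one_{x>0}$ and $Af=\rho_h\star f$, with adjoint $A^*$. Then
\[
h(Af)'=f-Af,\qquad h(A^*f)'=A^*f-f,\qquad A^*Af=\eta_h\star f,\quad\eta_h=\tfrac1{2h}e^{-|x|/h}.
\]
The relative entropy $H(v|w)=v\log(v/w)-v+w$ satisfies
\begin{equation}\label{eq:H}
(\sqrt v-\sqrt w)^2\le H(v|w)\le C\big(1+\log_+(v/w)\big)(\sqrt v-\sqrt w)^2 .
\end{equation}
Fix $i$ and $\eps>0$. Set $F=n_i+\eps$, $L=\log AF$, and
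\[
H_1(y)=\int\rho_h(x-y)H\big(AF(y)|AF(x)\big)\dd x,\qquad H_2(y)=\int\rho_h(x-y)H\big(F(y)|AF(x)\big)\dd x .
\]
We propagate $\mathcal H_i=\int H_2=\int H(F|\eps)-\int H(AF|\eps)$.

\underline{The identity.} The function $F$ solves $\partial_tF+(Fu_i)'=S$, with $S=G_iF+\eps(u_i'-G_i)$. Put $\widetilde F=(1+A^*L-L)AF$. The rules above give $\widetilde F'=F(A^*L)'$. Differentiating the two entropies therefore yields
\[
\ddt\mathcal H_i=\int u_i'\,(\widetilde F-F)+\int S\,(\log F-A^*L).
\]
Now $\widetilde F=\eta_h\star F-H_1$ and $F(\log F-A^*L)=H_2+F-\eta_h\star F$. Thus
\begin{equation}\label{eq:1d}
\ddt\mathcal H_i=\int(G_i-u_i')(n_i-\eta_h\star n_i)-\int u_i'H_1+\int G_iH_2+o(1).
\end{equation}
The error is $\eps\int(u_i'-G_i)(\log F-A^*L)$. For fixed $k$ and $h$ it tends to zero in $L^1(0,T)$ as $\eps\to0$, by dominated convergence and $0\le\eps\log(1+v/\eps)\le v$.

\underline{The term $H_1$.} For $0<\xi\le h$, compare both $\sqrt{AF}(x+\xi)$ and $\sqrt{AF}(x)$ with $\sqrt F(y)$, and average over $y\in(x-h,x)$. By \eqref{eq:H} this gives $\|\sqrt{AF}(\cdot+\xi)-\sqrt{AF}\|_2^2\le C\mathcal H_i$. For general $\xi>0$ the bound is $C(1+\xi/h)^2\mathcal H_i$. Since $AF(y)\le e^{\xi/h}AF(y+\xi)$, the upper bound in \eqref{eq:H} yields $\int H_1\le C\mathcal H_i$, with $C$ independent of $h$ and $\eps$.

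\underline{Conclusion.} In one dimension $\|W_i\|_{W^{1,\infty}}\le CP$. Hence $-u_i'\le C(1+P)$, and $G_i-u_i'+\kappa_ip$ is Lipschitz with constant $C(P+\Lambda)$. Divide \eqref{eq:1d} by $\kappa_i$ and sum over $i$. The resulting term $-\int p(n-\eta_h\star n)$ is nonpositive by \eqref{eq:mono}. Gronwall's lemma gives, for each species,
\[
\sup_{t\le T}\mathcal H_i+\int_0^T\!\!\int pH_2\le C\Big(h+\sum_j\mathcal H_j(0)\Big)+o(1).
\]
Since $H(v+\eps|w+\eps)\le H(v|w)$, we have $\mathcal H_j(0)\le\int f\log f-\int Af\log Af$ with $f=n_{j,k}^\ini$. This tends to zero with $h$, uniformly in $k$. Indeed, the entropy is continuous in $L^1$ on sets with bounded supremum and first moment. We let $\eps\to0$, using \eqref{eq:H} and Fatou's lemma, and apply the Cauchy--Schwarz inequality as before. This proves \eqref{eq:osc} with $\eta_h$ in place of $\Kb$, and with a bounded modulus that vanishes as $h\to0$.

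Finally, average this bound against $sh^{s-1}\dd h$ on $(0,1)$. The averaged kernel is
\[
\int_0^1sh^{s-1}\eta_h(x)\dd h=\frac s2|x|^{s-1}\int_{|x|}^\infty v^{-s}e^{-v}\dd v .
\]
Both this kernel and $\Kb$ have unit mass and concentrate at the origin, and their ratio tends to $1$ as $(x,s)\to(0,0)$. So their difference tends to zero in $L^1$. By \eqref{eq:mono}, we obtain \eqref{eq:osc}.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We have proved \eqref{eq:osc} in every dimension. For fixed $s$, the functions $\Kb\star n_{i,k}(t)$ form a relatively compact set in $L^1$, by the moment bound and the Kolmogorov--Riesz theorem. By \eqref{eq:osc}, so do the $n_{i,k}(t)$. Interpolation with Lemma \ref{lem:apriori} gives compactness in $L^q$.
\end{proof}

\begin{remark}\label{rem:nonlin}
Let $\mu_i=1$ and $\nu_i=\nu$. Replace all the $\alpha_ip$ by one continuous nondecreasing function $\beta(p)\ge\alpha p-C$, where $\alpha>0$ and $\alpha\nu>2d-3$. The proofs above use only this lower bound and monotonicity, so Theorem \ref{thm:comp} remains valid. For superlinear $\beta$ it thus holds for every $\nu>0$ and every $d$. We do not identify the limit of $\beta(p_k)$.
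\end{remark}

\section{Stiff limit}

\subsection{Limit passage}
The pressure could concentrate in time, so we use an arclength parametrisation, as for rate-independent systems \cite{EM}. In this subsection $\mu_i$ and $\nu_i$ are arbitrary. Let $\Theta_k=T+\int_0^TP_k$, and let $\sft_k:[0,1]\to[0,T]$ be the inverse of $t\mapsto\Theta_k^{-1}(t+\int_0^tP_k)$. Set
\[
\hat n_{i,k}(\sigma)=n_{i,k}(\sft_k(\sigma)),\qquad\hat p_k(\sigma)=\sft_k'(\sigma)\,p_k(\sft_k(\sigma)).
\]
Then $\sft_k'+\|\hat p_k\|_1=\Theta_k$. By Lemma \ref{lem:apriori}, along a subsequence $\Theta_k\to\Theta\ge T$, $\sft_k\to\sft$ uniformly, and $\hat p_k\rightharpoonup\hat p=\hat p_\sigma\dd\sigma$ narrowly, with
\begin{equation}\label{eq:arc}
\sft'(\sigma)+\hat p_\sigma(\Rd)=\Theta\quad\text{for a.e. }\sigma .
\end{equation}
Let $\hat W_i=K_i\star\hat p$, and let $\Sigma$ be the support of $\sft'\dd\sigma$. Below, $b_i$ and $g_i$ are evaluated at time $\sft(\sigma)$.

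\begin{proposition}\label{prop:param}
Along a subsequence, $\hat n_{i,k}\to\hat n_i$ in $C([0,1];L^q)$ for $1\le q<\infty$. Each $\hat n_i$ has a trace $n_i^*$ on $\hat p$, and for $q\ge1$
\begin{equation}\label{eq:param}
\begin{aligned}
\partial_\sigma\hat n_i^q&+\nabla\cdot\big(\hat n_i^q(\sft'b_i-\mu_i\nabla\hat W_i)\big)\\
&=\big(q\sft'g_i+(q-1)(a_i\hat W_i-\sft'\nabla\cdot b_i)\big)\hat n_i^q-(q\kappa_i-a_i)(n_i^*)^q\hat p .
\end{aligned}
\end{equation}
Let $\hat n=\sum_i\hat n_i$ and $n^*=\sum_in_i^*$. Then $n^*\ge1$ holds $\hat p$-a.e. On $\Sigma\times\Rd$ we have $\hat n\le1$ and $(1-n^*)\hat p=0$. Finally, for $q\ge1$,
\begin{equation}\label{eq:strong}
\lim_{s\to0}\iint\Kb(x-y)\,|\hat n(\sigma,y)^q-n^*(\sigma,x)^q|^2\dd y\dd\hat p(\sigma,x)=0 .
\end{equation}
\end{proposition}

\begin{proof}
\underline{The densities.} For $\theta\in C_c^\infty(\Rd)$, the equation gives
\[
\Big|\frac{\mathrm d}{\mathrm d\sigma}\int\theta\,\hat n_{i,k}\Big|\le C_\theta\Big(1+\int\hat p_k\hat n_k\Big)\le C_\theta\Big(1+\Theta_k\int\hat p_k\hat n_k^2\Big)^{1/2}.
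\]
The right-hand side is bounded in $L^2(0,1)$. So the curves $\hat n_{i,k}$ are weakly equicontinuous. By Theorem \ref{thm:comp} they take values in a compact subset of $L^q$, and the Arzel\`a--Ascoli theorem applies. In particular, the convolutions of $\hat n_{i,k}^q$ with $\Kb$, $K_i$ and $\nabla K_i$ converge uniformly.

\underline{The traces.} Let $\Pi_k$ be the image of $\hat p_k$ under $(\sigma,x)\mapsto(\sigma,x,c)$, where $c=(\hat n_{i,k}(\sigma,x))_i$. By Lemma \ref{lem:apriori}, these measures are tight and all their moments in $c$ are bounded. Let $\Pi$ be a narrow limit. Passing to the limit in \eqref{eq:osc}, we find
\[
\int|c_i-\Kb\star\hat n_i(\sigma,x)|\dd\Pi\le\varpi(s).
\]
Thus $\Kb\star\hat n_i$ converges in $L^1(\hat p)$ to some $n_i^*$, and $c_i=n_i^*(\sigma,x)$ for $\Pi$-a.e.\ point. Hence $\hat n_{i,k}^q\hat p_k\rightharpoonup(n_i^*)^q\hat p$, and likewise for the total density.

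\underline{The equation.} We pass to the limit in \eqref{eq:ren}, written in the variable $\sigma$. In the terms with $\hat W_i$ and $\nabla\hat W_i$ we move the convolution onto the other factor, which then converges uniformly. The coefficients $\sft_k'b_i(\sft_k)$ converge weakly-$*$ to $\sft'b_i(\sft)$, because their primitives in $\sigma$ converge. The same holds for $g_i$ and $\nabla\cdot b_i$. This gives \eqref{eq:param}.

\underline{The constraints.} For $0<\delta<1$ we have $p_k\one_{\{n_k<1-\delta\}}\le(1-\delta)^{k-1}n_k$, so $n^*\ge1$. From $(n_k-1)_+\le p_k/k$ we get $\int_0^1\sft'\int(\hat n-1)_+=0$. By continuity, $\hat n(\sigma)\le1$ for $\sigma\in\Sigma$. There the trace is at most $1$, so it equals $1$.

Finally, \eqref{eq:mono} gives, for any interval $J$ and for $\eta=\Kb$ or $\eta=K_i$,
\begin{equation}\label{eq:monolim}
\int_{J\times\Rd}\eta\star\hat n^q\dd\hat p\le\int_{J\times\Rd}(n^*)^q\dd\hat p\le C_q .
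\end{equation}
From \eqref{eq:mono2} and \eqref{eq:osc} we get $\iint\Kb(x-y)|\hat n(\sigma,y)-n^*(\sigma,x)|\dd y\dd\hat p\le2N\varpi(s)$. Interpolating this with \eqref{eq:monolim} for large exponents yields \eqref{eq:strong}.
\end{proof}

In particular, $n_{i,k}(t)$ converges strongly whenever $\sft^{-1}(t)$ is a single point. This excludes only countably many $t$.

\subsection{A chain rule for the total density}
From now on $\mu_i=1$ and $\nu_i=\nu$. Put
\[
a=\frac1\nu,\quad u=\sft'b_1-\nabla\hat W,\quad\alpha^*=\frac{\sum_i\alpha_in_i^*}{n^*},\quad
Z=\sft'\sum_i\big(\hat n_ig_i-\nabla\cdot(\hat n_i(b_i-b_1))\big).
\]

\begin{lemma}\label{lem:chain}
Let $O\subset(0,1)\times\Rd$ be open. Assume either that $Z=0$ in $O$, or that $Z\in L^1_{\rm loc}(O)$ and $\hat n\le1$. Then, in $O$ and for $q=1,2,4,8,\dots$,
\begin{equation}\label{eq:chain}
\partial_\sigma\hat n^q+\nabla\cdot(\hat n^qu)=(q-1)(a\hat W-\sft'\nabla\cdot b_1)\hat n^q+q\hat n^{q-1}Z-\big(q\alpha^*+(q-1)a\big)(n^*)^q\hat p .
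\end{equation}
\end{lemma}

\begin{proof}
For $q=1$ this is the sum of the equations \eqref{eq:param}. Assume it for some $q$. Let $f=\hat n^q$, and let $S$ be the right-hand side of \eqref{eq:chain}. For $\theta\in C_c^\infty(O)$, the function $F=\theta f$ solves
\[
\partial_\sigma F+\nabla\cdot(Fu)=S_F:=\theta S+f(\partial_\sigma\theta+u\cdot\nabla\theta).
\]
By \eqref{eq:evol}, $\int B_s[u;F]\dd\sigma=2\langle S_F,\K\star F\rangle$. We divide by $\|\K\|_1$ and let $s\to0$.

Let $F^*=\theta(n^*)^q$. By \eqref{eq:strong}, $s\int D_s[F](x;F^*)\dd\hat p\to0$. Also $\sup_\sigma sQ_s[F]\to0$, since $F\in C([0,1];L^2)$. The two bounds of Proposition \ref{prop:point}, with $c=F^*$, give $s\int|\Rs[F]|\dd\hat p\to0$. Recalling that $u=aU\star\hat p+\sft'b_1$ and using \eqref{eq:BC}--\eqref{eq:lip} for the drift, we obtain
\[
a\int(F^*)^2\dd\hat p-\iint(a\hat W-\sft'\nabla\cdot b_1)F^2=2\langle S_F,F\rangle .
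\]
On the right, $F$ stands for $F^*$ in the term containing $\hat p$. The term containing $Z$ passes to the limit by bounded convergence, and the remaining terms by convergence in Lebesgue spaces. This identity is \eqref{eq:chain} for the exponent $2q$, tested with $\theta^2$. Every test function is a difference of two such squares, so the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first show that $\sft$ is strictly increasing. Suppose that $[\sigma_1,\sigma_2]$, with $\sigma_1<\sigma_2$, is a maximal interval on which it is constant. Then $\sigma_1\in\Sigma\cup\{0\}$, so $\hat n(\sigma_1)\le1$. On $O=(\sigma_1,\sigma_2)\times\Rd$ we have $Z=0$. Integrate \eqref{eq:chain} over $O$, and use \eqref{eq:monolim} with $\eta=K$ to absorb the term containing $\hat W$. By $n^*\ge1$ and \eqref{eq:arc}, this gives
\[
q\,\Theta\,(\sigma_2-\sigma_1)\min_i\alpha_i\le q\int_O\alpha^*(n^*)^q\dd\hat p\le\int\hat n(\sigma_1)^q\le\int\hat n(\sigma_1).
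\]
Letting $q\to\infty$ is a contradiction.

Hence $\Sigma=[0,1]$, the map $\sft$ is a homeomorphism, and $\sft_k^{-1}\to\sft^{-1}$ uniformly. Let $n_{i,\infty}=\hat n_i\circ\sft^{-1}$, and let $p_\infty$ be the image of $\hat p$ under $(\sigma,x)\mapsto(\sft(\sigma),x)$. It charges no time slice. Test \eqref{eq:param}, for $q=1$, with the Lipschitz functions $\theta(\sft(\sigma),x)$. Together with Proposition \ref{prop:param}, this gives the stated convergences and \eqref{eq:lim}.

If $\nabla\cdot\bar b$ is locally integrable on an open set, then so is $Z$ on its preimage. Divide \eqref{eq:chain} by $q$ and let $q\to\infty$. Since $\hat n\le1$ and $n^*=1$, we find
\[
(\alpha^*+a)\hat p=\one_{\{\hat n=1\}}\big(a\hat W-\sft'\nabla\cdot b_1+Z\big).
\]
Multiplied by $\nu$ and written in the variable $t$, this is \eqref{eq:compl}. \qed

\subsection{Regularity and mixing: proof of Theorem \ref{thm:qual}}
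We drop the index $\infty$. Passing to the limit in \eqref{eq:est} by means of the measures $\Pi_k$, we get
\begin{equation}\label{eq:estlim}
\sup_tQ_s[\sqrt{n_i}]+\int D_s[\sqrt{n_i}]\big(x;\sqrt{n_i^*}\big)\dd p\le C\Big(1+\sup_k\sum_jQ_s\big[(n_{j,k}^\ini)^{1/2}\big]\Big).
\end{equation}

(i) The right-hand side is now bounded as $s\to0$. By Fatou's lemma, $[\sqrt{n_i(t)}]$ is bounded, and
\[
\int_{B_1}|z|^{-d}\big|\sqrt{n_i}(t,x+z)-\sqrt{n_i^*}(t,x)\big|^2\dd z<\infty\quad\text{for $p$-a.e. }(t,x).
\]
Every such point is a Lebesgue point, with value $n_i^*(t,x)$.

(ii) Suppose that $p$ is a bounded function on $(0,t_0)\times\Rd$. Then $n_i^*p=n_ip$, and $\nabla W$ is bounded and log-Lipschitz, with bounded divergence. So $n_i$ is transported by the flow of $b_i-\nabla W$, and along this flow it stays above $e^{-Ct}$ times its initial value. Let $\dot Y=-\nabla W(t,Y)$ with $Y(0)=0$, and let $|x-Y(t)|<t/2$. The two backward characteristics from $(t,x)$ stay within distance $Ct$ of $Y$. They therefore end at
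\[
x-Y(t)\mp te+O(t^2|\log t|).
\]
For small $t$ these points lie in the half-balls occupied by species $1$ and $2$, respectively. Thus $n(t,x)\ge2e^{-Ct}>1$ for a.e.\ such $x$, a contradiction.

Suppose next that $n_1n_2=0$ a.e.\ on $(0,t_0)\times\Rd$. By continuity in time, this holds for every $t<t_0$. The right-hand side of \eqref{eq:estlim} is $o(1/s)$, so $n_1^*n_2^*=0$ for $p$-a.e.\ point of the strip. Exactly one of the two traces then equals $1$. Dividing \eqref{eq:param} by $q$ and letting $q\to\infty$ gives
\[
\kappa_i\one_{\{n_i^*=1\}}\,p=\one_{\{n_i=1\}}(aW+g_i).
\]
Hence $p\le\vartheta K\star p+C$ as measures on the strip, with $\vartheta=\max_ia/\kappa_i<1$. Iterating this inequality, and using that $p$ has finite mass, we obtain $p\le C/(1-\vartheta)$. We have just shown that this is impossible. \qed

\appendix
\section{Existence of bounded solutions}

We prove Theorem \ref{thm:exist}. Here constants may depend on $k$, but not on the truncation level $M\ge1$. Let $\mathcal P=\{\pi\in L^\infty((0,T)\times\Rd):0\le\pi\le M\}$. With the weak-$*$ topology, this convex set is compact and metrisable.

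For $\pi\in\mathcal P$, set $W_i=K_i\star\pi$ and $u_i=b_i-\mu_i\nabla W_i$. These fields are bounded and log-Lipschitz, with a time-integrable constant and bounded divergence, uniformly on $\mathcal P$. Let $X_i(\tau;t,x)$ be their flows, and consider
\[
n_i(t,x)=n_i^\ini(X_i(0;t,x))\exp\int_0^t\big(a_iW_i+g_i-\nabla\cdot b_i-\kappa_i\min(n^k,M)\big)(\tau,X_i(\tau;t,x))\dd\tau .
\]
The nonlinearity is Lipschitz. So the Picard iterates, started from zero, converge in $L^\infty$ to the unique nonnegative solution, at a rate independent of $\pi$.

If $\pi_j\to\pi$ in $\mathcal P$, then $W_i$ and $u_i$ converge weakly in time and are equicontinuous in space. By Osgood's uniqueness theorem, the flows converge locally uniformly, and so do the integrals of $W_i$ along them. The Jacobians are bounded above and below, so composition with the flows preserves local convergence in measure. By induction, each Picard iterate converges in $L^1_{\rm loc}$ as $j\to\infty$, and therefore so does the solution. Thus $\pi\mapsto\min(n^k,M)$ is continuous on $\mathcal P$. By the Schauder--Tychonoff theorem it has a fixed point.

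At the fixed point, $\partial_tn_i+\nabla\cdot(n_iu_i)=n_i(g_i-\alpha_i\pi)$. Hence $n_i\in C([0,T];L^1)$ and $\int n\le C$. With $\delta=1/(2dk)$ we have $\pi\le M^{1-\delta}n^{1/(2d)}$, so
\[
\|W_i\|_\infty\le\|K_i\|_r\sup_t\|\pi\|_{2d}\le CM^{1-\delta}.
\]
Along its characteristics, $n_i$ therefore decreases whenever $\min(n_i^k,M)>C'M^{1-\delta}$. For large $M$ it follows that $n^k\le N^kC'M^{1-\delta}<M$. Thus $\pi=n^k$, and we have a weak solution. \qed

\begin{thebibliography}{99}

\bibitem{BBJ} F.~Ben Belgacem and P.-E.~Jabin, Compactness for nonlinear continuity equations, \emph{J. Funct. Anal.} 264 (2013), 139--168.

\bibitem{BC} F.~Bouchut and G.~Crippa, Lagrangian flows for vector fields with gradient given by a singular integral, \emph{J. Hyperbolic Differ. Equ.} 10 (2013), 235--282.

\bibitem{BJ} D.~Bresch and P.-E.~Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

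\bibitem{CJSY} J.~A.~Carrillo, A.~J\"ungel, J.~Skrzeczkowski and Y.~Yao, Non-uniqueness of weak solutions to cross-diffusion systems with advection, arXiv:2606.25783.

\bibitem{DNS} T.~D\k{e}biec, V.~V.~Neumann and M.~Schmidtchen, Incompressible limit for a two-species Brinkman model with drift, arXiv preprint, August 2026.

\bibitem{DPSV} T.~D\k{e}biec, B.~Perthame, M.~Schmidtchen and N.~Vauchelet, Incompressible limit for a two-species model with coupling through Brinkman's law in any dimension, \emph{J. Math. Pures Appl.} 145 (2021), 204--239.

\bibitem{DS} T.~D\k{e}biec and M.~Schmidtchen, Incompressible limit for a two-species tumour model with coupling through Brinkman's law in one dimension, \emph{Acta Appl. Math.} 169 (2020), 593--611.

\bibitem{DHRT} P.~Degond, S.~Hecht, M.~Romanos and A.~Trescases, Multi-species viscous models for tissue growth: incompressible limit and qualitative behaviour, \emph{J. Math. Biol.} 85 (2022); arXiv:2203.13099.

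\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{EM} M.~Efendiev and A.~Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006), 151--167.

\bibitem{EP} C.~Elbar and G.~Parker, Interfaces and non-uniqueness in a cross-diffusion system with independent drifts, arXiv:2606.25781.

\bibitem{ES} C.~Elbar and F.~Santambrogio, A cross-diffusion system with independent drifts and fast diffusion, arXiv:2510.07937.

\bibitem{KM} I.~Kim and A.~R.~M\'esz\'aros, On nonlinear cross-diffusion systems: an optimal transport approach, \emph{Calc. Var. Partial Differential Equations} 57 (2018), 79.

\bibitem{KT} I.~Kim and O.~Turanova, Uniform convergence for the incompressible limit of a tumor growth model, \emph{Ann. Inst. H. Poincar\'e C} 35 (2018), 1321--1354.

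\bibitem{Lab} M.~Laborde, On cross-diffusion systems for two populations subject to a common congestion effect, arXiv:1709.09109.

\bibitem{Leg} F.~L\'eger, A new approach to bounds on mixing, \emph{Math. Models Methods Appl. Sci.} 28 (2018), 829--849.

\bibitem{Lio} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2}, Oxford University Press, 1998.

\bibitem{MM} S.~Makida and H.~Murakawa, Existence of weak solutions to a two-component cross-diffusion system with a common pressure, nonlocal interactions, and growth, arXiv:2612.28232.

\bibitem{MP} A.~R.~M\'esz\'aros and G.~Parker, On a cross-diffusion system with independent drifts and no self-diffusion: the existence of totally mixed solutions, arXiv:2504.18484.

\bibitem{PQV} B.~Perthame, F.~Quir\'os and J.~L.~V\'azquez, The Hele-Shaw asymptotics for mechanical models of tumor growth, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 93--127.

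\bibitem{PV} B.~Perthame and N.~Vauchelet, Incompressible limit of a mechanical model of tumour growth with viscosity, \emph{Philos. Trans. Roy. Soc. A} 373 (2015), 20140283.

\bibitem{Skr} J.~Skrzeczkowski, Global solutions to cross-diffusion systems with independent advections in one dimension, arXiv:2603.20153.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Yaf} D.~Yafaev, Sharp constants in the Hardy--Rellich inequalities, \emph{J. Funct. Anal.} 168 (1999), 121--144.

\end{thebibliography}

\end{document}
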